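\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools,hyperref,fullpage,indentfirst}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Comparison and limit theorems\\in the extended coupon collector's problem\\with unequal probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coupon collector's problem in which duplicates are handed down an infinite line of albums and the coupon probabilities are arbitrary. We prove that two such schemes can be coupled so that, whenever any album reaches any given size, all later albums are at least as full in the second scheme as in the first, if and only if the ranked probabilities have a monotone likelihood ratio. In particular, equal probabilities stochastically maximize the whole sequence of numbers of empty spots. We then find a necessary and sufficient condition for the completion times to be asymptotically independent, and determine all positive scaling limits of the numbers of empty spots. The exponential limit known for equal probabilities occurs exactly when the first completion time has a Gumbel limit. The comparison is proved by counting crossings of arrival times and reconstructing coupon types backwards in time.
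\end{abstract}

\section{Introduction}

In the classical coupon collector's problem, duplicates are thrown away. The extended version, studied in \cite{Pint}, \cite{Foa01}, \cite{Foa03}, and \cite{AOR}, asks how much could be collected from them. It is well understood when all coupon types are equally likely. This paper deals with arbitrary probabilities.

The model is as follows. Independent coupons arrive at times $1,2,\ldots$, each being of type $i$ with probability $p_i>0$, $i\le n$. There are albums numbered by $r\in\N_0=\N\cup\{0\}$, traditionally owned by a collector and his younger brothers. The first copy of each type goes to album $0$, the second to album $1$, and so on. Let $T_r$ be the time when album $r$ is completed, and $U_r$, $r\in\N$, the number of empty spots in album $r$ at time $T_0$.

For $p_i=1/n$, Erd\H os and R\'enyi \cite{ER} found the Gumbel limit of each $T_r$. Ilienko \cite{Il20} proved that $T_0,T_1,\ldots$ are asymptotically independent and that
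\begin{equation}\label{uniform}
\Bigl(\frac{r!\,U_r}{\ln^rn},\,r\in\N\Bigr)\xrightarrow d(E,E,\ldots),\qquad n\to\infty,
\end{equation}
with a single $E\sim\mathsf{Exp}(1)$. He also obtained geometric limits for the numbers of empty spots after a delay, and closed his paper by proposing the case of unequal probabilities.

Much less is known in that case. Sufficient conditions for limit laws of a single completion time are given in \cite{Neal} and \cite{DP16}. Doumas and Papanicolaou \cite{DP18} found the asymptotics of $\E U_r$ for several families of probabilities, and conjectured that, for every $n$, this mean is largest for the uniform vector. The conjecture was proved in 2026 by Doumas and Spektor \cite{DS} and by Long \cite{Long1}, who showed that $\E U_r$ decreases along each ray issuing from the uniform vector. Long \cite{Long2} extended this radial monotonicity to binomial moments and to the generating function. As pointed out in Remark~1.2 of \cite{Long2}, these results do not give the usual stochastic order, and do not compare two general probability vectors. Majorization, the customary tool for such comparisons, does not apply: $\E U_1$ fails to be Schur-concave already for $n=3$, see \cite{DS}.

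Our main result, Theorem \ref{th_comp}, identifies the right order. If the ratio $q_i/p_i$ of two ranked probability vectors is non-increasing, then a \emph{single coupling} orders the contents of all later albums at every moment when any album receives a coupon. This condition is also necessary, even for the ordering of the means. The theorem contains the monotonicity results just mentioned, strengthens them to joint stochastic order, and remains true for infinitely many types.

In the proof we deform $p$ into $q$ and watch the poissonized arrival times cross one another. An individual crossing may go either way. However, if we forget the types of the coupons and then reconstruct them backwards in time, the coupon that goes to the later album turns out to be, on average, the faster-moving one. Hence the net flow of probability across every crossing has the same sign.

The other two results concern $n\to\infty$ and assume no regularity of the probabilities. Theorem \ref{th_univ} shows that asymptotic independence of the completion times is equivalent to $U_r\to\infty$ in probability, and gives a simple criterion for both. Theorem \ref{th_laws} describes all positive scaling limits of $U_r$. They form an infinite-dimensional family, in which the exponential law corresponds exactly to the Gumbel law for $T_0$. We are not aware of earlier distributional scaling limits for $U_r$ with unequal probabilities.

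\section{Preliminaries and main results}

Probability vectors are always positive and ranked, $p_1\ge p_2\ge\ldots>0$, and $n\ge2$. In Theorem \ref{th_comp} we also allow $n=\infty$. For $r\in\N_0$ and $k\in\N$, $k\le n$, let $\tau_r(k)$ be the time when album $r$ receives its $k^{th}$ coupon. For $s>r$, put
\[
K_{r,s}(k)=\text{the number of coupons in album $s$ at time $\tau_r(k)$}.
\]
Thus $0\le K_{r,s}(k)\le k-1$, and the array $K$ records the entire order in which the albums are filled. For finite $n$,
\begin{equation}\label{UT}
U_r=n-K_{0,r}(n),\qquad T_r=\tau_r(n)=(r+1)n+\sum_{s>r}K_{r,s}(n).
\end{equation}
When necessary, a superscript indicates the probability vector.

We use Holst's poissonization \cite{Hol86}. Let the intervals between arrivals be independent $\mathsf{Exp}(1)$ variables, independent of the types. Then different types arrive according to independent Poisson processes with rates $p_i$, and the array $K$ is unchanged. In this scheme, $Z_{i,r}$ denotes the time of the $(r+1)^{th}$ arrival of type $i$, and $\tilde\tau_r(k)$, $\tilde T_r$ denote the counterparts of $\tau_r(k)$, $T_r$.

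Write $p\preceq q$ if $q_i/p_i$ is non-increasing in $i$, that is, if
\[
\frac{p_i}{p_{i+1}}\le\frac{q_i}{q_{i+1}}\qquad\text{for all }i<n.
\]
Up to the choice of direction, this is the likelihood ratio order for ranked vectors.

\begin{theorem}\label{th_comp}
Let $p$ and $q$ be probability vectors of the same length $n\le\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $p\preceq q$;
\item[(ii)] the arrays $K^p$ and $K^q$ can be coupled so that, almost surely,
\[
K^p_{r,s}(k)\le K^q_{r,s}(k)\qquad\text{for all $r<s$ and all $k$};
\]
\item[(iii)] $\E K^p_{r,s}(k)\le\E K^q_{r,s}(k)$ for all $r<s$ and all $k$.
\end{itemize}
Moreover, if $n<\infty$, $p\preceq q$, and $p\ne q$, then
\begin{equation}\label{strict}
\P\{K^p_{r,s}(k)\ge l\}<\P\{K^q_{r,s}(k)\ge l\},\qquad r<s,\quad 1\le l<k\le n.
\end{equation}
\end{theorem}

The uniform vector precedes every other one. So, \eqref{UT} gives the following.

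\begin{corollary}\label{cor_unif}
Let $n<\infty$, $u=(1/n,\ldots,1/n)$, and let $p$ be arbitrary. There is a coupling under which
\[
U^p_r\le U^u_r\quad\text{for all }r\in\N,\qquad T^p_r\ge T^u_r\quad\text{for all }r\in\N_0.
\]
If $p\ne u$, then $\P\{U_r^p\ge j\}<\P\{U_r^u\ge j\}$ for all $r\in\N$ and $2\le j\le n$.
\end{corollary}

\begin{remark}
The vectors $(1-\theta)u+\theta p$ increase in $\theta\in[0,1]$ with respect to $\preceq$. This yields the radial monotonicity of means, binomial moments, and generating functions proved in \cite{DS}, \cite{Long1}, \cite{Long2}. Comparing $u$ with the vector proportional to $(x,1,\ldots,1)$ and letting $x\to\infty$, we also recover the theorem of \cite{Long1} that $U^u_r$ is stochastically increasing in $n$.
\end{remark}

\begin{remark}
The Zipf vectors $p_i\propto i^{-\alpha}$ increase in $\alpha$ with respect to $\preceq$. Hence $(U_r,r\in\N)$ is stochastically decreasing in the Zipf exponent. For $n=\infty$ and $\alpha>1$, the same is true of $k-K_{0,1}(k)$, the number of types seen exactly once when the $k^{th}$ new type appears, jointly for all $k$.
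\end{remark}

We now let $n\to\infty$ along all integers or along a subsequence, with an arbitrary vector $p=p^{(n)}$ for each $n$. The dependence on $n$ is mostly suppressed. Put $p_*=\min_ip_i$ and
\[
\pi_r(y)=\e^{-y}\sum_{j=0}^r\frac{y^j}{j!},\qquad\Lambda_r(t)=\sum_{i=1}^n\pi_r(p_it).
\]
Thus $\Lambda_r(t)$ is the mean number of empty spots in album $r$ at time $t$ in the poissonized scheme. On $[0,\infty)$ it decreases strictly from $n$ to $0$. Define $b_n$ by $\Lambda_0(b_n)=1$.

\begin{theorem}\label{th_univ}
The following are equivalent as $n\to\infty$:
\begin{itemize}
\item[(a)] $p_*b_n\to\infty$;
\item[(b)] $U_r\to\infty$ in probability for some, or equivalently every, $r\in\N$;
\item[(c)] $\sup_{x,y}\bigl|\P\{T_0\le x,\,T_1\le y\}-\P\{T_0\le x\}\,\P\{T_1\le y\}\bigr|\to0$.
\end{itemize}
Under these conditions, with independent $E_{r,m}\sim\mathsf{Exp}(1)$,
\begin{equation}\label{times}
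\bigl(\Lambda_r(\tau_r(n-m)),\ r,m\in\N_0\bigr)\xrightarrow d\bigl(E_{r,0}+\ldots+E_{r,m},\ r,m\in\N_0\bigr)
\end{equation}
in the sense of finite-dimensional distributions, and
\begin{equation}\label{LLN}
\frac{U_r}{\Lambda_r(T_0)}\to1\quad\text{in probability},\qquad r\in\N.
\end{equation}
\end{theorem}

Taking $m=0$ in \eqref{times}, we see that all completion times are then asymptotically independent. By \eqref{LLN}, all $U_r$ are asymptotically functions of one random variable.

\begin{remark}
By \eqref{decay} below, (a) holds if and only if $\sum_i\e^{-yp_i/p_*}\to\infty$ for every $y>0$. For instance, it is enough that, for some $C$, the number of types with $p_i\le Cp_*$ tends to infinity.
\end{remark}

\begin{remark}
Fix $c_r>0$. The number of empty spots in album $r$ at time $\Lambda_r^{-1}(c_r\Lambda_0(T_0))$ is the number of $m$ such that $\Lambda_r(\tau_r(n-m))<c_r\Lambda_0(T_0)$. By \eqref{times}, these numbers converge jointly to the geometric variables $N_r(c_rE)$, $r\in\N$, where $E\sim\mathsf{Exp}(1)$ and the unit-rate Poisson processes $N_r$ are all independent. For equal probabilities, $\Lambda_r(n\ln n+rn\ln\ln n+nx)\to\e^{-x}/r!$. So, \eqref{times} extends both Theorem 2.2 and Theorem 2.3 of \cite{Il20}.
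\end{remark}

Unlike \eqref{times}, the limit law of $U_r$ is not universal. Let $\mathcal L$ be the class of functions
\[
L(x)=\int_{(0,\infty)}\e^{-xz}\,\nu(\mathrm dz),\qquad x>x_L,
\]
where $\nu$ is a probability measure on $(0,\infty)$, $x_L\in[-\infty,0)$ is the abscissa of convergence of the integral, and $L(x)\to\infty$ as $x\downarrow x_L$. Each $L\in\mathcal L$ is a decreasing bijection of $(x_L,\infty)$ onto $(0,\infty)$. We write $L^{(r)}$ for its $r^{th}$ derivative.

\begin{theorem}\label{th_laws}
Let $a_n\to\infty$. The following are equivalent:
\begin{itemize}
\item[(A)] $U_1/a_n$ converges in distribution to a random variable with values in $(0,\infty)$;
\item[(B)] $X_n=a_n(T_0/b_n-1)$ converges in distribution to an atomless law on $\R$;
\item[(C)] for some $L\in\mathcal L$, we have $L_n(x):=\Lambda_0(b_n+xb_n/a_n)\to L(x)$ for all $x>x_L$.
\end{itemize}
In this case, with $E\sim\mathsf{Exp}(1)$ and $X=L^{-1}(E)$,
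\begin{equation}\label{joint}
\Bigl(X_n;\ \frac{r!\,U_r}{a_n^r},\,r\in\N\Bigr)\xrightarrow d\bigl(X;\ |L^{(r)}(X)|,\,r\in\N\bigr)\quad\text{in }\R^\infty.
\end{equation}
Every $L\in\mathcal L$ occurs for suitable $p^{(n)}$ and $a_n$. For each $r\in\N$, the laws of $|L^{(r)}(X)|$, $L\in\mathcal L$, are the only laws on $(0,\infty)$ that arise as limits of $U_r/c_n$ with constants $c_n\to\infty$.
\end{theorem}

Conditions of type (C) are known to be sufficient for a limit law of $T_0$, see \cite{Neal}. With further hypotheses, they were used in \cite{Long1} to obtain the asymptotics of $\E U_r$.

\begin{corollary}\label{cor_exp}
Let $E\sim\mathsf{Exp}(1)$. The following are equivalent:
\begin{itemize}
\item[(1)] $U_r/c_n\xrightarrow dE$ for some $r\in\N$ and some constants $c_n>0$;
\item[(2)] $\P\{T_0\le B_n+A_nx\}\to\exp(-\e^{-x})$, $x\in\R$, for some constants $A_n>0$ and $B_n$;
\item[(3)] $\bigl(r!\,U_r/\Lambda_1(b_n)^r,\,r\in\N\bigr)\xrightarrow d(E,E,\ldots)$ in $\R^\infty$.
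\end{itemize}
\end{corollary}

\begin{remark}
For $p_i\propto i^{-\alpha}$ with fixed $\alpha>0$, comparison with an integral gives $\Lambda_0(y/p_*)\sim n\e^{-y}/(\alpha y)$ when $y\sim\ln n$. Hence (C) holds with $a_n=\ln n$ and $L(x)=\e^{-x}$, and \eqref{uniform} remains true without any change.

For a non-exponential limit, put $a_n=\sqrt{\ln n}$ and take the probabilities $\sigma_n^{-1}\ln(ia_n)$, $i\le n$, with a normalizing constant $\sigma_n$. Then
\[
\Lambda_0\bigl(\sigma_n(1+x/a_n)\bigr)=\sum_{i\le n}(ia_n)^{-1-x/a_n}\to1/x,\qquad x>0.
\]
So, (C) holds with $L(x)=1/(1+x)$, and $\bigl(U_r/\ln^{r/2}n,\,r\in\N\bigr)\xrightarrow d(E^2,E^3,E^4,\ldots)$.
\end{remark}

\section{Reconstructing the types backwards}\label{sec_back}

In this section and the next, $n$ is finite and we keep only the albums $0,\ldots,R$, where $R\in\N$. Together they receive $N=n(R+1)$ coupons. Writing down the album numbers in order of arrival, we obtain a \emph{ballot word} $w=w_1\ldots w_N$. This means that each of the letters $0,\ldots,R$ occurs $n$ times and that, for every $r$, no prefix contains more letters $r+1$ than letters $r$. The entry $K_{r,s}(k)$ is the number of letters $s$ preceding the $k^{th}$ letter $r$.

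The word does not show the types. A \emph{labelling} of $w$ is a map $\ell\colon\{1,\ldots,N\}\to\{1,\ldots,n\}$ such that, for each $i$, the letters in the positions labelled $i$ read $0,1,\ldots,R$ from left to right. We call $h$ a \emph{descent} of $w$ if $w_h>w_{h+1}$.

\begin{theorem}\label{th_back}
Let $\lambda_1\ge\ldots\ge\lambda_n$, $\beta_1\ge\ldots\ge\beta_n$, and $t_1\le\ldots\le t_N$. Let $\ell$ be a random labelling of a ballot word $w$, chosen with probability proportional to
\begin{equation}\label{weight}
\exp\Bigl(-\sum_{m\colon w_m=R}\lambda_{\ell(m)}t_m\Bigr).
\end{equation}
Then $\E\beta_{\ell(h)}\ge\E\beta_{\ell(h+1)}$ for each descent $h$ of $w$. The inequality is strict if $w_h=R$, $\lambda_1>\lambda_n$, $\beta_1>\beta_n$, and the numbers $t_m$ with $w_m=R$ are distinct.
\end{theorem}

\begin{proof}
Say that type $i$ is at \emph{level} $c$ at \emph{stage} $m$ if exactly $c$ of the positions $1,\ldots,m$ are labelled $i$. At stage $N$ all types are at level $R+1$, so the levels at stage $m$ are determined by $\ell(m+1),\ldots,\ell(N)$. The labellings are precisely the outcomes of the following procedure: for $m=N,\ldots,1$, choose as $\ell(m)$ any type at level $w_m+1$ and move it down to level $w_m$.

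The number of types at a given level and stage depends only on $w$. Hence so does the number of options at each step, which is positive by the ballot property. The choices at the letters $R$ amount to an arbitrary permutation $\sigma$, where $\sigma_k$ is the label of the $k^{th}$ letter $R$ from the left. The weight \eqref{weight} depends only on $\sigma$. This has two consequences.
\begin{itemize}
\item The probability $P(\sigma)$ is proportional to $\exp(-\sum_k\lambda_{\sigma_k}s_k)$, where $s_1\le\ldots\le s_n$ are the numbers $t_m$ with $w_m=R$.
\item If $w_m<R$, then, given $\sigma$ and $\ell(m+1),\ldots,\ell(N)$, the label $\ell(m)$ is uniform among the types at level $w_m+1$ at stage $m$.
\end{itemize}

Put $\mu_k=\E\beta_{\sigma_k}$. Pair each $\sigma$ satisfying $\sigma_k=i<j=\sigma_{k+1}$ with the permutation $\sigma'$ in which these two values are exchanged. Then $P(\sigma)/P(\sigma')=\e^{(\lambda_i-\lambda_j)(s_{k+1}-s_k)}\ge1$, and the pair contributes $(\beta_i-\beta_j)(P(\sigma)-P(\sigma'))\ge0$ to $\mu_k-\mu_{k+1}$. Therefore
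\begin{equation}\label{mu}
\mu_n\le\mu_{n-1}\le\ldots\le\mu_1.
\end{equation}
Under the additional assumptions, all these inequalities are strict, as the pairs with $i=1$, $j=n$ show.

For a level $c\le R$ that is occupied at stage $m$, let $e_c(m)$ be the expectation of the average of $\beta_i$ over the types $i$ at that level. Let $k(m)$ be the number of letters $R$ in $w_1\ldots w_m$. We claim that, for each $m$, the list
\begin{equation}\label{list}
e_0(m),\ e_1(m),\ \ldots,\ e_R(m),\ \mu_{k(m)},\ \mu_{k(m)-1},\ \ldots,\ \mu_1,
\end{equation}
with unoccupied levels omitted, is non-decreasing.

For $m=N$ this is \eqref{mu}. To pass from $m$ to $m-1$, put $c=w_m$ and $x=\E\beta_{\ell(m)}$. Then
\begin{equation}\label{x}
x=e_{c+1}(m)\quad\text{if }c<R,\qquad x=\mu_{k(m)}\quad\text{if }c=R.
\end{equation}
In both cases, $x$ is the first entry of \eqref{list} after those belonging to the levels $0,\ldots,c$. This entry either disappears or stays unchanged, because removing a uniformly chosen element from a set does not change its expected average. Level $c$ gains the type $\ell(m)$. Since level sizes are non-random, $e_c(m-1)$ is a convex combination of the neighbouring entries $e_c(m)$ and $x$, or equals $x$ if level $c$ was unoccupied. No other entry changes. So, the list remains non-decreasing, and the claim follows. The same induction shows that each $e_c(m)$ is a convex combination of $\mu_{k(m)+1},\ldots,\mu_n$.

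Now let $w_h=b>a=w_{h+1}$. By \eqref{x}, $\E\beta_{\ell(h+1)}=e_{a+1}(h+1)$. The step from stage $h+1$ to stage $h$ involves only the levels $a$ and $a+1$, both of which are below $b+1$. Hence $\E\beta_{\ell(h)}$ equals $e_{b+1}(h+1)$ if $b<R$, and $\mu_{k(h+1)}$ if $b=R$. In either case it stands to the right of $e_{a+1}(h+1)$ in the list for stage $h+1$, which proves the inequality. Under the additional assumptions, $e_{a+1}(h+1)\le\mu_{k(h+1)+1}<\mu_{k(h+1)}$.
\end{proof}

\section{Crossings of arrival times}\label{sec_cross}

For a descent $h$ of a ballot word $w$, let $w^h$ be the word obtained by exchanging $w_h$ and $w_{h+1}$. It is again a ballot word. Denote by $W^p$ the random ballot word generated by the vector $p$. The next result says that the law of $W^q$ is obtained from that of $W^p$ by moving mass only from words $w^h$ to words $w$.

\begin{theorem}\label{th_cross}
Let $p\preceq q$. There are numbers $J(w,h)\ge0$, indexed by ballot words and their descents, such that, for every real function $\varphi$ on ballot words,
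\begin{equation}\label{flux}
\E\varphi(W^q)-\E\varphi(W^p)=\sum_{w,h}J(w,h)\bigl(\varphi(w)-\varphi(w^h)\bigr).
\end{equation}
If $p\ne q$ and $w_h=R$, then $J(w,h)>0$.
\end{theorem}

The computation below is an elementary instance of Rice's method of counting crossings. Common random variables, rescaled along a path of probability vectors, were also used in \cite{Long2} to treat the Laplace transform of $U_r$.

\begin{proof}
Put $\beta_i=\ln(q_i/p_i)$ and $\lambda_i(\theta)=p_i\e^{\theta\beta_i}$, $\theta\in[0,1]$. Both are non-increasing in $i$. Take the poissonized scheme for $p$, and let
\[
Z_{i,r}(\theta)=Z_{i,r}\,\e^{-\theta\beta_i},\qquad i\le n,\quad 0\le r\le R.
\]
These are the arrival times of independent Poisson processes with rates $\lambda_i(\theta)$. On the set $D=\{z\colon0<z_{i,0}<\ldots<z_{i,R}\text{ for all }i\}$, their joint density is
\[
f_\theta(z)=\prod_{i=1}^n\lambda_i(\theta)^{R+1}\e^{-\lambda_i(\theta)z_{i,R}}.
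\]
Let $W(\theta)$ be the corresponding word. Then $W(0)\overset d=W^p$ and $W(1)\overset d=W^q$.

If $\beta_i=\beta_j$, two distinct coordinates $Z_{i,a}(\theta)$ and $Z_{j,b}(\theta)$ almost surely never meet. Otherwise, they can meet only at
\[
\theta=\frac{\ln Z_{j,b}-\ln Z_{i,a}}{\beta_j-\beta_i}.
\]
Different pairs of coordinates give different non-zero linear forms in the absolutely continuous vector $(\ln Z_{i,r})$. So, almost surely, there are finitely many crossings, no two of them occur at the same $\theta$, and none occurs at $0$ or $1$.

A crossing with $a=b$ does not change the word. Consider a crossing with $a<b$, and let $y=Z(\theta)$ at that moment. Order the coordinates of $y$, placing $y_{j,b}$ just before the equal coordinate $y_{i,a}$. This gives a ballot word $w$ with a descent at the position $h$ of $y_{j,b}$. Put $\delta(y)=\varphi(w)-\varphi(w^h)$. The word changes from $w^h$ to $w$ if $\beta_j>\beta_i$, and from $w$ to $w^h$ if $\beta_j<\beta_i$. Thus $\varphi(W(\cdot))$ jumps by $\sgn(\beta_j-\beta_i)\,\delta(y)$.

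Fix such a pair of coordinates. Let $D'=\{y\in D\colon y_{i,a}=y_{j,b}\}$, equipped with the Lebesgue measure in all coordinates except $y_{j,b}$. The map
\[
(\theta,y)\mapsto z,\qquad z_{l,c}=y_{l,c}\,\e^{\theta\beta_l},
\]
is a bijection of $(0,1)\times D'$ onto the set of values of $Z(0)$ for which this pair crosses in $(0,1)$. The modulus of its Jacobian is $|\beta_j-\beta_i|\,y_{i,a}\prod_{l,c}\e^{\theta\beta_l}$, and $f_0(z)\prod_{l,c}\e^{\theta\beta_l}=f_\theta(y)$. Hence the expected contribution of the pair to $\varphi(W(1))-\varphi(W(0))$ is the absolutely convergent integral
\begin{equation}\label{pair}
\int_0^1\int_{D'}(\beta_j-\beta_i)\,y_{i,a}\,\delta(y)f_\theta(y)\dd y\dd\theta.
\end{equation}
This is trivially true for $\beta_i=\beta_j$ as well.

We now sum \eqref{pair} over $a<b$ and $i\ne j$. A pair of coordinates and a point $y\in D'$ without further ties determine $w$ and $h$ as above, a labelling $\ell$ of $w$ with $\ell(h)=j$ and $\ell(h+1)=i$, and the vector $t$ of ordered coordinates, which lies in
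\[
\Delta_h=\{0<t_1<\ldots<t_h=t_{h+1}<\ldots<t_N\}.
\]
Conversely, every quadruple $(w,h,\ell,t)$ arises exactly once. Indeed, the letters of one type increase from left to right, so every labelling assigns different types to the two positions of a descent. This proves \eqref{flux} with
\begin{multline*}
J(w,h)=\int_0^1\prod_{i=1}^n\lambda_i(\theta)^{R+1}\int_{\Delta_h}t_h\\
\times\sum_\ell\bigl(\beta_{\ell(h)}-\beta_{\ell(h+1)}\bigr)\exp\Bigl(-\sum_{m\colon w_m=R}\lambda_{\ell(m)}(\theta)\,t_m\Bigr)\dd t\dd\theta,
\end{multline*}
where $\ell$ runs over all labellings of $w$, and $\mathrm dt$ is the Lebesgue measure in the $N-1$ distinct coordinates. By Theorem \ref{th_back}, the sum over $\ell$ is non-negative. If $p\ne q$, then $\beta_1>\beta_n$, and $\lambda_1(\theta)>\lambda_n(\theta)$ for $\theta>0$. In that case the sum is positive whenever $w_h=R$.
\end{proof}

\section{Proof of Theorem \ref{th_comp}}

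Assume (i), and first let $n<\infty$. Suppose that $h$ is a descent of $w$, with $w_h$ the $l^{th}$ letter $b$ and $w_{h+1}$ the $k^{th}$ letter $a$. Then $K_{a,b}(k)$ equals $l$ for $w$ and $l-1$ for $w^h$, while all other entries agree. Hence Theorem \ref{th_cross}, with $R$ large enough, gives
\begin{equation}\label{mono}
\E\Phi(K^p)\le\E\Phi(K^q)
\end{equation}
for each coordinatewise non-decreasing function $\Phi$ of finitely many entries.

If $n=\infty$, discard all coupons of types greater than $M$. The remaining ones form the schemes for the normalized restrictions of $p$ and $q$ to $\{1,\ldots,M\}$, which are still ordered by $\preceq$. An entry $K_{r,s}(k)$ is unaffected once $M$ exceeds all types seen by the almost surely finite time $\tau_r(k)$. So, \eqref{mono} follows by bounded convergence.

By Strassen's theorem \cite{Str}, two laws on a finite partially ordered set admit an ordered coupling if the means of all non-decreasing functions are ordered. Thus, for each $M$, there is a coupling of $K^p$ and $K^q$ in which the entries with $s,k\le M$ are ordered. The arrays take values in a countable product of finite sets, which is compact. Any weak limit point of these couplings satisfies (ii). Clearly, (ii) implies (iii).

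Suppose now that (i) fails. Then
\[
1\le\frac{q_i}{q_{i+1}}<c<\frac{p_i}{p_{i+1}}
\]
for some $i$ and $c$. The empirical frequencies of the types converge uniformly almost surely, and hence so do the ranked frequencies. At time $\tau_r(k)$, the $k^{th}$ largest count equals $r+1$. Therefore $\tau^p_r(k)/r\to1/p_k$ almost surely as $r\to\infty$, and similarly for $q$. Take $s=\lfloor cr\rfloor$. Almost surely, for all large $r$,
\[
\tau^p_s(i)<\tau^p_r(i+1),\qquad\tau^q_s(i)>\tau^q_r(i+1),
\]
that is, $K^p_{r,s}(i+1)=i$ and $K^q_{r,s}(i+1)\le i-1$. By bounded convergence, (iii) fails for large $r$.

To prove \eqref{strict}, use \eqref{flux} with $R=s$ and with $\varphi$ the indicator of $\{K_{r,s}(k)\ge l\}$. All terms are non-negative. A term is positive if the $l^{th}$ letter $s$ of $w$ is at position $h$ and the $k^{th}$ letter $r$ at position $h+1$. Such a word is produced by the following order of arrivals. First, the types $1,\ldots,l-1$ arrive $s+1$ times each, the types $l+1,\ldots,k-1$ arrive $r+1$ times each, and type $k$ arrives $r$ times. Then type $l$ arrives $s+1$ times, and type $k$ once more. The continuation is arbitrary.\qed

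\section{Convergence of associated point processes}

We turn to the limit theorems and begin with some elementary estimates. Clearly,
\begin{equation}\label{decay}
\Lambda_0(t+v)\le\e^{-p_*v}\Lambda_0(t),\quad v\ge0,\qquad\text{and so}\qquad p_*\bigl|\Lambda_0^{-1}(u)-b_n\bigr|\le|\ln u|.
\end{equation}
The definition of $\pi_r$ gives, for $y\ge0$ and $r<s$,
\begin{equation}\label{pi}
-1\le(\ln\pi_r)'(y)\le0,\qquad y\pi_r(y)\le s\pi_s(y),\qquad\pi_r(2y)\le2^r\pi_0(y).
\end{equation}
Since $\P\{\tilde T_r>t\}\le\Lambda_r(t)\le2^r\Lambda_0(t/2)$, it follows from \eqref{decay} that
\begin{equation}\label{mean}
\E T_r=\E\tilde T_r\le2b_n+2^{r+1}/p_*.
\end{equation}
Looking at the rarest type alone and using $p_*\le1/2$, we also get
\begin{equation}\label{tail}
\P\{T_0>t\}\ge(1-p_*)^t\ge4^{-p_*t},\qquad t\ge0.
\end{equation}

Following \cite{Il20}, we place the arrivals to different albums on different levels of one point process. Instead of an affine normalization, we use the time change $\Lambda_r$ on level $r$:
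\[
H_n=\sum_{r=0}^\infty\sum_{i=1}^n\delta_{(r,\Lambda_r(Z_{i,r}))}.
\]

\begin{theorem}\label{th_pp}
If $p_*b_n\to\infty$, then $H_n$ converges in distribution, in the vague topology, to the Poisson process on $\N_0\times[0,\infty)$ whose intensity is the Lebesgue measure on each level.
\end{theorem}

\begin{proof}
The limit is a simple point process. By Kallenberg's criterion (Proposition 3.22 in \cite{Res}), it suffices to prove the convergence of means and of void probabilities for the sets $B=\bigcup_{r\le R}\{r\}\times B_r$ with Borel $B_r\subset[0,x]$. Put $|B|=\sum_r|B_r|$ and $A_{i,r}=\{\Lambda_r(Z_{i,r})\in B_r\}$. For $0<u\le n$,
\[
\sum_i\P\{\Lambda_r(Z_{i,r})\le u\}=\Lambda_r\bigl(\Lambda_r^{-1}(u)\bigr)=u.
\]
Hence $\E H_n(B)=\sum_{i,r}\P(A_{i,r})=|B|$ as soon as $n\ge x$.

Let $t_r=\Lambda_r^{-1}(x)$. Then $t_0\le t_1\le\ldots$, and $p_*t_0\to\infty$ by \eqref{decay}. In particular, $\max_i\P(A_{i,r})\le\pi_r(p_*t_0)\to0$. Fix $r<s$ and $d>0$. On $A_{i,r}\cap A_{i,s}$, type $i$ has at most $r$ arrivals before $t_r$ and at most $s$ arrivals before $t_s$. If $p_i(t_s-t_r)>d$, this has probability at most $\pi_r(p_it_r)\pi_s(d)$, by independence of increments. Otherwise, by \eqref{pi}, it has probability at most
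\[
\pi_r(p_it_r)\le\e^d\pi_r(p_it_s)\le\frac{s\e^d}{p_*t_0}\,\pi_s(p_it_s).
\]
Therefore
\[
\sum_i\P(A_{i,r}\cap A_{i,s})\le x\pi_s(d)+\frac{xs\e^d}{p_*t_0}.
\]
Letting $n\to\infty$ and then $d\to\infty$, we see that the left-hand side tends to zero. By the Bonferroni inequalities, $\sum_i\P(\bigcup_rA_{i,r})\to|B|$. Since different types are independent,
\[
\P\{H_n(B)=0\}=\prod_i\Bigl(1-\P\Bigl(\bigcup_rA_{i,r}\Bigr)\Bigr)\to\e^{-|B|}.\qedhere
\]
\end{proof}

Depoissonization needs no assumption on $p$. Let $t\ge8$ and $|t'-t|\le t^{2/3}$, so that $t'\ge t/2$. Apply the first inequality in \eqref{pi} to the types with $p_i\le t^{-3/4}$, and note that there are at most $t^{3/4}$ other types. This gives
\[
|\Lambda_r(t)-\Lambda_r(t')|\le\bigl(\exp(t^{-1/12})-1\bigr)\Lambda_r(t')+t^{3/4}\pi_r(t^{1/4}/2).
\]
Almost surely, the $j^{th}$ arrival time of a unit-rate Poisson process is within $j^{2/3}$ of $j$ for all large $j$. Since $\tau_s(n-m)\ge n-m$, we conclude that, for fixed $r,s,m\in\N_0$,
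\begin{equation}\label{depois}
\Lambda_r(\tau_s(n-m))=(1+o_\P(1))\,\Lambda_r(\tilde\tau_s(n-m))+o_\P(1).
\end{equation}

\section{Proof of Theorems \ref{th_univ} and \ref{th_laws}}

\begin{proof}[Proof of Theorem \ref{th_univ}]
Condition on $\tilde T_0=t$ and on the type that arrives at this time. The counts of the other types at time $t$ are then independent $\mathsf{Pois}(p_it)$ variables conditioned to be positive. So, $U_r-1$ is a sum of independent indicators with means
\[
\frac{\pi_r(p_it)-\pi_0(p_it)}{1-\pi_0(p_it)}\in\bigl[\pi_r(p_it)-\pi_0(p_it),\ \pi_r(p_it)\bigr].
\]
Hence the conditional mean $\mu$ and variance $\sigma^2$ of $U_r$ satisfy
\begin{equation}\label{cond}
\Lambda_r(t)-\Lambda_0(t)\le\mu\le\Lambda_r(t)+1,\qquad\sigma^2\le\Lambda_r(t).
\end{equation}

Assume (a). The $(m+1)^{th}$ smallest point of $H_n$ on level $r$ is $\Lambda_r(\tilde\tau_r(n-m))$. Thus Theorem \ref{th_pp} and \eqref{depois} yield \eqref{times}. The limit of $(\Lambda_0(T_0),\Lambda_1(T_1))$ has independent components and a continuous distribution function, so the distribution functions converge uniformly. As each $\Lambda_r$ is strictly monotone, (c) follows.

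Next, $\Lambda_0(\tilde T_0)\xrightarrow dE_{0,0}$, so $p_*\tilde T_0\to\infty$ in probability by \eqref{decay}. For $r\ge1$, it follows that
\[
\Lambda_r(\tilde T_0)\ge p_*\tilde T_0\,\Lambda_0(\tilde T_0)\to\infty\quad\text{in probability}.
\]
By \eqref{cond} and Chebyshev's inequality, $U_r/\Lambda_r(\tilde T_0)\to1$ in probability. This gives (b) for every $r$ and, together with \eqref{depois}, proves \eqref{LLN}.

Suppose that (a) fails, so that $p_*b_n\le C$ along a subsequence. The event $\{\tilde T_0>2b_n\}$ has probability at least $\e^{-2C}$. On this event, $\mu\le2^r+1$ by \eqref{pi} and \eqref{cond}. Markov's inequality gives $\P\{U_r\le2^{r+1}+2\}\ge\e^{-2C}/2$, so (b) fails for every $r$. Finally, put $t=2\E T_1$. By \eqref{mean}, $p_*t\le4C+8$. Since $T_0\le T_1$, \eqref{tail} gives
\[
\P\{T_0\le t,\,T_1\le t\}-\P\{T_0\le t\}\,\P\{T_1\le t\}=\P\{T_1\le t\}\,\P\{T_0>t\}\ge\tfrac12\,4^{-4C-8}.
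\]
So, (c) fails as well.
\end{proof}

For later use, note that under (a) the convergence $\Lambda_0(T_0)\xrightarrow dE$ implies
\begin{equation}\label{cdf}
\sup_t\bigl|\P\{T_0\le t\}-\e^{-\Lambda_0(t)}\bigr|\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th_laws}]
The function $L_n$ is the Laplace transform of the probability measure $\nu_n=\sum_i\e^{-p_ib_n}\delta_{p_ib_n/a_n}$, and
\begin{equation}\label{deriv}
\Lambda_r(b_n+xb_n/a_n)=\sum_{j=0}^r\frac{(a_n+x)^j}{j!}\,\bigl|L_n^{(j)}(x)\bigr|.
\end{equation}

\emph{Step 1: (C) implies \eqref{joint}, and hence (A) and (B).}
If $p_*b_n\le C$ along a subsequence, then the rarest type alone gives $L(x)\ge\e^{-C}$ for all $x>0$, which is impossible. So, (a) holds, and $L_n(X_n)=\Lambda_0(T_0)\xrightarrow dE$. By monotonicity, $L_n^{-1}\to L^{-1}$ locally uniformly on $(0,\infty)$, whence $X_n\xrightarrow dX$. The functions $L_n$ are entire, and $|L_n(z)|\le L_n(\operatorname{Re}z)$. By Vitali's theorem, $L_n^{(j)}\to L^{(j)}$ locally uniformly on $(x_L,\infty)$ for every $j$. Thus \eqref{deriv} gives
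\[
r!\,a_n^{-r}\Lambda_r(b_n+xb_n/a_n)\to|L^{(r)}(x)|
\]
locally uniformly. Substituting $x=X_n$ and using \eqref{LLN}, we obtain the convergence of finite-dimensional distributions in \eqref{joint}, which is the same as convergence in $\R^\infty$.

\emph{Step 2: (B) implies (C).}
Since $a_n\to\infty$, we have $\P\{T_0>2b_n\}\to0$, so (a) holds by \eqref{tail}. Let $F$ be the continuous limiting distribution function, and $x_*=\inf\{x\colon F(x)>0\}$. By \eqref{cdf}, $L_n\to L:=-\ln F$ on $(x_*,\infty)$, and $F(0)=\e^{-1}$. Continuity of $F$ gives $x_*<0$ and $L(x_*+)=\infty$. As $L_n(x)$ is bounded for each $x\in(x_*,0)$, the measures $\nu_n$ are tight, and $z\mapsto\e^{-xz}$ is uniformly integrable with respect to them for each $x>x_*$. So, $L$ is the Laplace transform of a probability measure $\nu$ on $[0,\infty)$. Finally, $\nu(\{0\})=L(+\infty)=0$. Thus $L\in\mathcal L$.

\emph{Step 3: (A) implies (B).}
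Condition (b) holds, so Theorem \ref{th_univ} applies. Introduce the increasing functions $h_r=\Lambda_r\circ\Lambda_0^{-1}$ on $(0,n]$, and put $E_n=\Lambda_0(T_0)$. Then
\begin{equation}\label{h}
U_r=(1+o_\P(1))\,h_r(E_n),\qquad E_n\xrightarrow dE.
\end{equation}
Let $G(u)\in(0,\infty)$ be the quantile of order $1-\e^{-u}$ of the limit in (A). Convergence in distribution implies convergence of quantiles at continuity points. Hence \eqref{h} and the monotonicity of $h_1$ give $h_1(u)/a_n\to G(u)$ at each continuity point of $G$. Since $\Lambda_1(t)=\Lambda_0(t)-t\Lambda_0'(t)$, the derivative of $\ln\Lambda_0^{-1}(u)$ is $-1/(h_1(u)-u)$. Therefore
\[
a_n\ln\frac{\Lambda_0^{-1}(u)}{b_n}=-\int_1^u\frac{a_n\dd v}{h_1(v)-v}\to\xi(u):=-\int_1^u\frac{\mathrm dv}{G(v)}
\]
locally uniformly on $(0,\infty)$. Here dominated convergence applies because $h_1$ is monotone and $G>0$. Substituting $u=E_n$ and using $a_n\to\infty$, we get $X_n\xrightarrow d\xi(E)$. This law is atomless, as $\xi$ is strictly decreasing.

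\emph{Step 4: there are no other positive limits.}
Suppose that $U_r/c_n$ converges to a law on $(0,\infty)$, where $c_n\to\infty$, and put $a_n=(r!\,c_n)^{1/r}$. We show that every subsequence has a further subsequence along which (A), and hence \eqref{joint}, holds.

As in Step 3, \eqref{h} holds, and $h_r(u)\asymp a_n^r$ for each fixed $u>0$. Put $y_i=p_i\Lambda_0^{-1}(u)$ and $M_j(u)=\sum_iy_i^j\e^{-y_i}$. By \eqref{decay}, $\min_iy_i\to\infty$ locally uniformly in $u$. Hence, locally uniformly,
\[
M_0(u)=u,\qquad h_1=M_0+M_1,\qquad h_r\sim\frac{M_r}{r!},\qquad h_r'=\frac{M_{r+1}}{r!\,M_1}.
\]
By H\"older's inequality, $M_1\le M_0^{1-1/r}M_r^{1/r}$, so $h_1(u)=O(a_n)$. For a lower bound, the mean value theorem provides $v=v_n\in(u/2,u)$ with $h_r'(v)\le2h_r(u)/u=O(a_n^r)$. By H\"older's inequality again,
\[
h_1(u)\ge M_1(v)=\frac{M_{r+1}(v)}{r!\,h_r'(v)}\ge\frac{M_r(v)^{1+1/r}}{r!\,v^{1/r}\,h_r'(v)}.
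\]
Since $h_r(v)\ge h_r(u/2)\asymp a_n^r$, the right-hand side is at least a positive constant times $a_n$. Thus $h_1(u)\asymp a_n$ for each $u>0$. By Helly's selection theorem, along a further subsequence $h_1/a_n$ converges to a non-decreasing function $G\colon(0,\infty)\to(0,\infty)$ at its continuity points. By \eqref{h}, $U_1/a_n\xrightarrow dG(E)$ along this subsequence.

\emph{Step 5: every $L\in\mathcal L$ occurs.}
First let $\nu=\sum_j\gamma_j\delta_{z_j}$ have finite support. Define $a_n$ by $\sum_j\gamma_j\e^{a_nz_j}=n$. Split the $n$ types into groups of sizes $\gamma_j\e^{a_nz_j}+O(1)$, and give each type of the $j^{th}$ group the probability $z_j/\sigma_n$, with a normalizing constant $\sigma_n$. Then $a_n\to\infty$ and
\begin{equation}\label{real}
\Lambda_0(\sigma_n(a_n+x))\to L(x),\qquad x>x_L.
\end{equation}
For a general $\nu$, its images under $z\mapsto\min(\lceil kz\rceil/k,k)$ have finite support, and their Laplace transforms tend to $L$ on $(x_L,\infty)$ as $k\to\infty$ by dominated convergence. Letting $k=k_n\to\infty$ slowly enough, we again obtain $a_n\to\infty$ and \eqref{real}, first for rational $x$ and then, by monotonicity, for all $x>x_L$. As $L(0)=1$, \eqref{real} gives $b_n=\sigma_n(a_n+o(1))$, and (C) follows.
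\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_exp}]
Suppose that (C) holds with $L(x)=\e^{-x}$ and some $a_n\to\infty$. Then $\Lambda_1(b_n)\sim a_n$ by \eqref{deriv}, and \eqref{joint} gives (1), (2), and (3). Clearly, (3) implies (1). It remains to derive this form of (C) from (1) and from (2).

Assume (1). Since $U_r\ge1$, necessarily $c_n\to\infty$. Put $a_n=(r!\,c_n)^{1/r}$. By Step 4, every subsequence has a further subsequence along which (C) holds for some $L$ with $|L^{(r)}(L^{-1}(E))|\overset d=E$. The function $|L^{(r)}|\circ L^{-1}$ is continuous and increasing, so it must be the identity. By uniqueness of Laplace transforms, $z^r\nu(\mathrm dz)=\nu(\mathrm dz)$. Hence $\nu=\delta_1$ and $L(x)=\e^{-x}$, whatever the subsequence.

Assume (2). Since $T_0>0$ and the Gumbel law is unbounded below, $B_n/A_n\to\infty$. So, $T_0/B_n\to1$ in probability. Then \eqref{tail} gives $p_*B_n\to\infty$, and \eqref{mean} gives (a). By \eqref{cdf}, $\Lambda_0(B_n+A_nx)\to\e^{-x}$ for all $x$. Thus $b_n=B_n+o(A_n)$, and (C) holds with $a_n=b_n/A_n$ and $L(x)=\e^{-x}$.
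\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{th_comp} covers at once the reference times $\tau_r(n-m)$ suggested in the last section of \cite{Il20}. It also applies to the largest index of an album started by time $T_0$, which is introduced there. This index is the number of $s$ with $K_{0,s}(n)>0$, so it is stochastically smallest for equal probabilities.

The condition $p\preceq q$ is necessary for ordering the whole array $K$. We do not know which pairs $p,q$ order the single variable $U_1$. Also, our coupling comes from Strassen's theorem and a compactness argument. It would be interesting to construct one forwards in time, coupon by coupon.

Theorem \ref{th_laws} is restricted to limits without mass at zero, and does not treat discrete limits of $U_r$ without normalization. When $p_*b_n$ stays bounded, the proof of Theorem \ref{th_univ} shows that $U_r$ stays bounded with probability bounded away from zero, so that no positive scaling limit exists. Finally, Step 3 above shows that the limit law of $U_1$ determines $L$. Is the same true of $U_r$ for every $r$? Corollary \ref{cor_exp} answers this for the exponential limit.

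\begin{thebibliography}{99}

\bibitem{AOR}
I.~Adler, S.~Oren, and S.~M. Ross.
\newblock The coupon-collector's problem revisited.
\newblock {\em J. Appl. Probab.}, 40(2):513--518, 2003.

\bibitem{DP16}
A.~V. Doumas and V.~G. Papanicolaou.
\newblock The coupon collector's problem revisited: generalizing the double Dixie cup problem of Newman and Shepp.
\newblock {\em ESAIM Probab. Stat.}, 20:367--399, 2016.

\bibitem{DP18}
A.~V. Doumas and V.~G. Papanicolaou.
\newblock The siblings of the coupon collector.
\newblock {\em Theory Probab. Appl.}, 62(3):444--470, 2018.

\bibitem{DS}
A.~V. Doumas and S.~Spektor.
\newblock Equal probabilities maximize the expected deficit in the siblings of the coupon collector.
\newblock arXiv:2606.21591, 2026.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock On a classical problem of probability theory.
\newblock {\em Publ. Math. Inst. Hung. Acad. Sci., Ser. A}, 6:215--220, 1961.

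\bibitem{Foa01}
D.~Foata, G.-N. Han, and B.~Lass.
\newblock Les nombres hyperharmoniques et la fratrie du collectionneur de vignettes.
\newblock {\em S\'emin. Lothar. Comb.}, 47:B47a, 2001.

\bibitem{Foa03}
D.~Foata and D.~Zeilberger.
\newblock The collector's brotherhood problem using the Newman--Shepp symbolic method.
\newblock {\em Algebra Univers.}, 49(4):387--395, 2003.

\bibitem{Hol86}
L.~Holst.
\newblock On birthday, collectors', occupancy and other classical urn problems.
\newblock {\em Int. Stat. Rev.}, 54:15--27, 1986.

\bibitem{Il20}
A.~Ilienko.
\newblock Limit theorems in the extended coupon collector's problem.
\newblock arXiv:2002.00650, 2020.

\bibitem{Long1}
C.~D. Long.
\newblock Extremality and limit laws for the siblings of the coupon collector.
\newblock arXiv:2606.29635, 2026.

\bibitem{Long2}
C.~D. Long.
\newblock Radial transform extremality for the siblings of the coupon collector.
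\newblock arXiv:2606.31391, 2026.

\bibitem{Neal}
P.~Neal.
\newblock The generalised coupon collector problem.
\newblock {\em J. Appl. Probab.}, 45(3):621--629, 2008.

\bibitem{Pint}
N.~Pintacuda.
\newblock Coupons collectors via the martingales.
\newblock {\em Boll. Unione Mat. Ital., V. Ser., A}, 17:174--177, 1980.

\bibitem{Res}
S.~I. Resnick.
\newblock {\em Extreme values, regular variation, and point processes.}
\newblock New York: Springer, 1987.

\bibitem{Str}
V.~Strassen.
\newblock The existence of probability measures with given marginals.
\newblock {\em Ann. Math. Statist.}, 36(2):423--439, 1965.

\end{thebibliography}
\end{document}
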